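\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.3cm,right=3.3cm,top=4cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IQbar}{\overline{\mathbb{Q}}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[A Short Proof of the Bounded Height Theorem]{A Short Proof of the Bounded Height Theorem for Semiabelian Varieties}
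\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K\"uhne's bounded height theorem for semiabelian varieties over $\IQbar$, in its full form with height cones and subgroups of arbitrary codimension. We work with rational functions on the given subvariety instead of line bundles on varying compactifications. A dimension count and a change of variables in an integral then replace Siu's criterion and all intersection theory. The proof relies only on textbook facts about heights and algebraic groups. In particular, the required case of Ax's theorem is proved along the way.
\end{abstract}

\maketitle

The subject of this article goes back to the following result of Bombieri, Masser, and Zannier \cite{BMZ99}.

\begin{theorem}
Let $C \subset \Gm^t$ be an irreducible curve over $\IQbar$ that lies in no translate of a proper subtorus. Then the algebraic points of $C$ that belong to a proper algebraic subgroup have bounded Weil height.
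\end{theorem}

In higher dimension, one has to discard the part of a subvariety that meets cosets excessively. Let $G$ be a semiabelian variety over $\IQbar$ and $s$ an integer. We write $G^{[s]}$ for the union of the algebraic subgroups of codimension at least $s$. An irreducible subvariety $Y \subseteq G$ is \emph{$s$-anomalous} if it lies in a translate of a connected algebraic subgroup $H$ with
\begin{equation*}
\dim(Y) > \max\{0, s-\codim_G(H)\}.
\end{equation*}
For a subvariety $X \subseteq G$, let $X^{(s)}$ be the union of its $s$-anomalous subvarieties. The Bounded Height Conjecture, posed for tori in \cite{BMZ07}, predicts that the algebraic points of $(X \setminus X^{(s)}) \cap G^{[s]}$ have bounded height for $s=\dim(X)$. Subgroups of larger codimension are the concern of the Zilber--Pink conjecture. The recent announcements about the latter, for which we refer to the introduction of \cite{DO}, play no role here.

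Habegger proved the Bounded Height Conjecture for abelian varieties \cite{HabAV} and for tori \cite{HabTori}, and later made the toric bound explicit \cite{HabEff}. Ge \cite{Ge} extended the abelian case to abelian schemes. General semiabelian varieties were treated by K\"uhne \cite{Kuehne}, whose result also covers points that are merely close to a subgroup. Closeness is measured by the height cones
\begin{equation*}
C(\Sigma,h_L,\varepsilon) = \{ y+z \mid y \in \Sigma,\ z \in G(\IQbar),\ h_L(z) \leq \varepsilon \max\{1,h_L(y)\} \}.
\end{equation*}

\begin{theorem}[K\"uhne] \label{thm:main}
Let $G$ be a semiabelian variety, $L$ an ample line bundle on a compactification $\overline{G}$ of $G$, and $X \subseteq G$ a closed subvariety, all defined over $\IQbar$. Fix a Weil height $h_L$ for $L$ and an integer $s$. Then there is an $\varepsilon>0$ such that $h_L$ is bounded from above on
\begin{equation*}
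(X \setminus X^{(s)})(\IQbar) \cap C(G^{[s]}(\IQbar),h_L,\varepsilon).
\end{equation*}
\end{theorem}

As far as we know, \cite{Kuehne} contains the only proof in this generality. It attaches a compactification of $G$ and a line bundle to each pair of a toric and an abelian homomorphism, and applies Siu's bigness criterion. This requires uniform bounds on two kinds of intersection numbers. The lower bound comes from Chern forms of metrics that are smooth along the varying boundaries, and the upper bound from a computation in Chow rings. Our purpose is to prove Theorem \ref{thm:main} without any of these tools.

If the theorem fails, then after shrinking $X$ we find a generic sequence of points $x_n \in X$ of growing height that lie close to subgroups $H_n$. To a rational function $f$ on $X$ we assign a growth rate $\eta(f)$, which compares the height of $f(x_n)$ with that of $x_n$. Put $r=\dim(X)$. For each large integer $q$, we construct a rational map $\Phi\colon X \dashrightarrow \IA^r$ such that
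\begin{enumerate}
\item[(i)] its coordinates are quotients of forms of degree $O(q^2)$,
\item[(ii)] its coordinates have growth rate $O(1)$, and
\item[(iii)] its degree is $\gg q^{2r}$.
\end{enumerate}

The first step (Lemma \ref{lem:count}) is to show by linear algebra that these three properties are incompatible.

The second step is to find the coordinates of $\Phi$. On a torus, one would take characters that almost vanish on $H_n$. A character $m$ of the toric part of $G$ need not extend to a character of $G$, but it does extend to a rational function $f_m$. The main observation (Lemma \ref{lem:toric}) is that $f_m$ can be chosen to behave like a character up to errors that do not grow with $m$. Such errors are no worse than those made in rounding a real vector to an integral one. The remaining coordinates come from endomorphisms of the abelian quotient.

The third step (Lemma \ref{lem:degree}) is to prove (iii). On one fixed small ball in $X(\IC)$, we compare the Jacobian of $\Phi$ with the volume of the image. No analysis near the boundary of $G$ is needed.

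Several ideas are taken from earlier work. The plan of approximating subgroups, opposing two height bounds, and securing non-degeneracy by Ax's theorem \cite{Ax72} is Habegger's. Lemma \ref{lem:count} is a qualitative variant of his height inequality for generically finite maps (see Step I in \cite[Section 2]{HabEff}). From K\"uhne we take the idea of approximating the toric and abelian data independently and with different weights, and that of bounding an integral from below on a compact piece of $X(\IC)$. The local heights of Section \ref{sec:heights} appear in Vojta's work \cite[Proposition 2.6]{Vojta}. The proof of Lemma \ref{lem:ax} is Ax's argument \cite{Ax71, Ax72} (see also \cite{Kirby}), specialized to our situation.

\vspace{0.2cm}

\textbf{Notations and conventions.} \textit{Varieties.} We regard $\IQbar$ as a subfield of $\IC$. Varieties are defined over $\IQbar$ and subvarieties are closed, unless stated otherwise. A sequence in an irreducible variety is \emph{generic} if every proper subvariety contains only finitely many of its terms. The degree of a rational map between irreducible varieties of equal dimension is the degree of the extension of function fields if the map is dominant, and $0$ otherwise.

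\textit{Places and heights.} A place $v$ is an absolute value on $\IQbar$ extending one of the standard absolute values on $\IQ$. The place given by $\IQbar \subset \IC$ is denoted $\infty$. If $c_v$ depends only on the restriction of $v$ to a number field $k$, then $\sum_v c_v$ means the sum over the places of $k$ with weights $[k_v:\IQ_v]/[k:\IQ]$. We write $\hgt$ for the absolute logarithmic Weil height of algebraic numbers and of points in projective space.

\textit{Estimates.} We write $P \ll Q$ or $Q \gg P$ if $P \leq cQ$ for some constant $c>0$. For $w \in \IR^t$, we set $|w|=\max_i |w_i|$.

\section{Preliminaries on Semiabelian Varieties}
\label{sec:prelim}

Throughout, $G$ is an extension
\begin{equation*}
0 \longrightarrow T=\Gm^t \longrightarrow G \overset{\pi}{\longrightarrow} A \longrightarrow 0
\end{equation*}
of an abelian variety $A$, where $t=0$ and $A=0$ are allowed. We fix a very ample symmetric line bundle $N$ on $A$, rigidified at the origin, and a basis $\theta_0,\dots,\theta_l$ of $H^0(A,N)$.

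\subsection{Characters}
Identify $\IZ^t$ with the character group of $T$. The pushout of $G$ along $m \in \IZ^t$ is an extension of $A$ by $\Gm$. It is the complement of the zero section in an algebraically trivial line bundle $Q_m$ on $A$ \cite[VII.16]{Serre}, which is rigidified by the neutral element. We write $x^m$ for the image of $x \in G$. This is a non-zero vector in the fiber of $Q_m$ over $\pi(x)$. The rules
\begin{equation} \label{eq:bilinear}
x^m \otimes x^{m'} \longmapsto x^{m+m'} \quad \text{and} \quad x^m \otimes y^m \longmapsto (x+y)^m
\end{equation}
define isomorphisms of rigidified line bundles, namely $Q_m \otimes Q_{m'} \cong Q_{m+m'}$ on $A$ and $\pr_1^\ast Q_m \otimes \pr_2^\ast Q_m \cong (\pr_1+\pr_2)^\ast Q_m$ on $A \times A$.

Let $e_1,\dots,e_t$ be the standard basis of $\IZ^t$. Complete each $Q_{e_i}$ to a $\IP^1$-bundle by adding a section at infinity. The fiber product of these bundles over $A$ is a smooth projective compactification $\widetilde{G}$ of $G$, to which $\pi$ extends. Let $B=\widetilde{G} \setminus G$ be the reduced boundary divisor. The section $x \mapsto x^m$ of $\pi^\ast Q_m$ has poles of order at most $|m|$ along $B$.

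\subsection{Endomorphisms and subgroups}
The Riemann form of $N$ is a positive definite hermitian form on $\Lie A(\IC)$. We let $\End(A)_\IR = \End(A) \otimes \IR$ act on this space and write $|\cdot|$ for the operator norm. For $\psi \in \End(A)$ and an integer $d$,
\begin{equation} \label{eq:ample}
N^{\otimes d} \otimes \psi^\ast N^{-1} \text{ is ample if } d>|\psi|^2,
\end{equation}
because its Riemann form is then positive definite \cite[Proposition 4.5.2]{BL}.

To an algebraic subgroup $H \subseteq G$ we attach two orthogonal projections. The first is the projection $\rho_H$ of $\IR^t$ onto the span of the characters that are trivial on $H \cap T$. The second is the projection $\phi_H$ of $\Lie A(\IC)$ with kernel $\Lie \pi(H)$. Their ranks, taken over $\IR$ and $\IC$ respectively, satisfy
\begin{equation} \label{eq:ranks}
\rk(\rho_H)+\rk(\phi_H)=\codim_T(H \cap T)+\codim_A(\pi(H))=\codim_G(H).
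\end{equation}
The image of $\phi_H$ is also the orthogonal complement of $\Lie \pi(H)$ for the imaginary part of the Riemann form, which is integral on periods. Hence both the kernel and the image of $\phi_H$ are spanned by periods, so that $\phi_H \in \End(A) \otimes \IQ$.

\section{Heights}
\label{sec:heights}

With $h_L$ as in Theorem \ref{thm:main}, we set $h=\max\{1,h_L\}$ on $G(\IQbar)$. A morphism from a locally closed subvariety $V \subseteq \IP^k$ to a projective variety is given by homogeneous polynomials on each member of a finite open cover. The pullback of any Weil height is therefore $\ll 1+\hgt$ on $V(\IQbar)$. As $L$ is ample, this yields
\begin{equation} \label{eq:compare}
\hhat_N(\pi x) \ll h(x), \qquad h_B(x) \ll h(x), \qquad h(x-z) \ll h(x)+h(z)
\end{equation}
for $x,z \in G(\IQbar)$. Here $\hhat_N$ is the N\'eron--Tate height, and $h_B$ is a Weil height for the divisor $B$ on $\widetilde{G}$.

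Every rigidified line bundle $P$ on an abelian variety carries N\'eron's canonical metric $(\Vert \cdot \Vert_v)_v$. This is a locally bounded adelic metric with the following standard properties (see \cite[Sections 2.7 and 9.5]{BG} and \cite[Chapters 11 and 13]{Lang}).
\begin{enumerate}
\item[(M1)] Canonical metrics are compatible with isomorphisms of rigidified line bundles, with tensor products, and with pullbacks along homomorphisms.
\item[(M2)] If $\sigma$ is a regular section of $P$ over a subvariety $Z$, then $\log \Vert \sigma \Vert_v \leq c_v$ on $Z(\IQbar)$. The constants $c_v \geq 0$ depend only on $\sigma$ and $v|_\IQ$, and they vanish for almost all $v|_\IQ$.
\item[(M3)] For a non-zero vector $e$ in the fiber over $a$, one has $-\sum_v \log \Vert e \Vert_v=\hhat_P(a)$.
\item[(M4)] On complex points, $\Vert \cdot \Vert_\infty$ is smooth and has translation-invariant curvature. This determines it up to a constant factor.
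\end{enumerate}

Put $\lambda_{m,v}(x)=\log \Vert x^m \Vert_v$. By \eqref{eq:bilinear} and (M1), this is additive both in $m$ and in $x$. We extend it linearly from $m \in \IZ^t$ to $w \in \IR^t$ and define
\begin{equation*}
\hhat_w(x)=\sum_v |\lambda_{w,v}(x)|, \qquad x \in G(\IQbar).
\end{equation*}

\begin{lemma} \label{lem:heights}
Let $H \subseteq G$ be an algebraic subgroup, and let $x,z \in G(\IQbar)$ satisfy $x-z \in H$. For all $w \in \IR^t$ and $\psi \in \End(A)$, we have
\begin{align*}
\hhat_w(x) &\ll |w-\rho_H w| \, h(x)+|w| \, h(z), \\
\hhat_N(\psi \pi x) &\ll |\psi-\psi \phi_H|^2 \, h(x)+|\psi|^2 \, h(z).
\end{align*}
The implied constants do not depend on $H$, $x$, $z$, $w$, or $\psi$.
\end{lemma}

\begin{proof}
The function $\sum_i |\lambda_{e_i,v}|$ is a local height for $B$. By \eqref{eq:compare}, we thus have
\begin{equation} \label{eq:hw}
\hhat_w \leq |w| \sum\nolimits_i \hhat_{e_i} \ll |w| \, h.
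\end{equation}
If $m$ is trivial on $H \cap T$, then $y \mapsto y^m$ descends from $H$ to a section of $Q_m$ over $H/(H \cap T)=\pi(H)$. By (M2), the homomorphism $\lambda_{m,v}$ is bounded from above on the group $H(\IQbar)$, so it vanishes there. By linearity, so does $\lambda_{\rho_H w,v}$. Hence
\begin{equation*}
\lambda_{w,v}(x)=\lambda_{w-\rho_H w,v}(x)+\lambda_{\rho_H w,v}(z),
\end{equation*}
and the first estimate follows from \eqref{eq:hw}.

The N\'eron--Tate height of an ample symmetric line bundle is non-negative. So \eqref{eq:ample} gives $\hhat_N(\chi a) \leq (|\chi|^2+1)\hhat_N(a)$ for $\chi \in \End(A)$. Applying this to large multiples of $\chi$, we get $\hhat_N(\chi a) \leq |\chi|^2 \hhat_N(a)$ for all $\chi \in \End(A) \otimes \IQ$ and $a \in A(\IQbar) \otimes \IQ$. In the latter group, $\phi_H$ kills $\pi(x-z)$, whence
\begin{equation*}
\psi \pi x=(\psi-\psi\phi_H)\pi x+\psi\phi_H \pi z.
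\end{equation*}
The second estimate follows from the parallelogram law and \eqref{eq:compare}.
\end{proof}

\section{Rational Functions}
\label{sec:functions}

Fix a very ample line bundle $M$ on $\widetilde{G}$ such that $M(-B)$ and $M \otimes \pi^\ast N^{-1}$ are globally generated. Let $X \subseteq G$ be an irreducible subvariety of dimension $r \geq 1$ and $\widetilde{X}$ its closure in $\widetilde{G}$. The spaces $R_d=H^0(\widetilde{X},M^{\otimes d})$ satisfy $\dim R_d \leq c_X d^r$ for some constant $c_X$ and all $d \geq 1$.

We say that $f \in \IQbar(X)$ has \emph{size at most $d$} if it is a quotient of two elements of $R_d$. This property persists when $d$ increases. It holds for any quotient of two sections of a line bundle $P$ on $\widetilde{X}$ such that $M^{\otimes d} \otimes P^{-1}$ is globally generated.

\subsection{A dimension count}
Let $(x_n)$ be a generic sequence in $X(\IQbar)$ with $h(x_n) \rightarrow \infty$. The \emph{growth rate} of $f \in \IQbar(X)$ is
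\begin{equation*}
\eta(f)=\limsup_{n \rightarrow \infty} \frac{\hgt(f(x_n))}{h(x_n)}.
\end{equation*}
It is finite by the remark preceding \eqref{eq:compare}, and $\eta(f^k)=k\eta(f)$ for $k \geq 1$. Some function has positive growth rate. Indeed, embed $\overline{G}$ by a power of $L$, and let $u_1,u_2,\dots$ be the coordinates of a standard affine chart meeting $X$. Then $h(x_n) \ll 1+\sum_i \hgt(u_i(x_n))$ for large $n$, so that $\eta(u_i)>0$ for some $i$.

\begin{lemma} \label{lem:count}
Let $u,f_1,\dots,f_r \in \IQbar(X)$ have size at most $d$, where $d \geq 1$. Let $\Delta$ be the degree of $(f_1,\dots,f_r)\colon X \dashrightarrow \IA^r$. If $J$ is a positive integer with $J\Delta \geq c_X (r+2)^r d^r$, then
\begin{equation*}
\eta(u) \leq J \, (\eta(f_1)+\dots+\eta(f_r)).
\end{equation*}
\end{lemma}

\begin{proof}
As $\Delta>0$, the $f_i$ are algebraically independent. Choose a basis $b_1,\dots,b_\Delta$ of $\IQbar(X)$ over $\IQbar(f_1,\dots,f_r)$. Let $k$ be so large that the $b_\mu$ are quotients of elements of $R_{kJd}$ with a common denominator. The functions
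\begin{equation*}
b_\mu f_1^{\nu_1} \cdots f_r^{\nu_r}, \qquad 1 \leq \mu \leq \Delta, \quad 0 \leq \nu_1,\dots,\nu_r<kJ,
\end{equation*}
span a $\IQbar$-vector space $E$ of dimension $\Delta(kJ)^r$. Clearing denominators embeds the sum $E+u^kE+\dots+u^{kJ}E$ into $R_{(r+2)kJd}$. The dimension of this space is at most
\begin{equation*}
c_X(r+2)^r d^r (kJ)^r \leq J \dim E.
\end{equation*}
There are $J+1$ summands, so we obtain a relation $\sum_{j=0}^J P_j u^{kj}=0$ with $P_j \in E$ not all zero.

For large $n$, the number $u(x_n)^k$ is thus a root of the non-zero polynomial with coefficients $P_j(x_n)$. The height of a root exceeds the projective height of the coefficients by at most $\log 2$. Therefore
\begin{align*}
k \hgt(u(x_n)) &\leq \hgt(P_0(x_n):\dots:P_J(x_n))+\log 2 \\
&\leq kJ \sum\nolimits_i \hgt(f_i(x_n))+\sum\nolimits_\mu \hgt(b_\mu(x_n))+O(1),
\end{align*}
where the error term does not depend on $n$. It follows that
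\begin{equation*}
k\eta(u) \leq kJ\sum\nolimits_i \eta(f_i)+\sum\nolimits_\mu \eta(b_\mu).
\end{equation*}
Now divide by $k$ and let $k \rightarrow \infty$.
\end{proof}

\subsection{Substitutes for characters}
For $w \in \IR^t$, the function $\lambda_{w,\infty}$ extends to a smooth homomorphism $G(\IC) \rightarrow \IR$. Hence
\begin{equation*}
\omega_w=2 \, \partial \lambda_{w,\infty}
\end{equation*}
is a translation-invariant $(1,0)$-form, that is, an invariant algebraic $1$-form on $G_\IC$. It depends linearly on $w$. In the standard coordinates $\zeta_i$ of $T$, its restriction to $T$ is $\sum_i w_i \, d\zeta_i/\zeta_i$.

If $G$ is a torus, the character $m$ has height at most $\hhat_m$ and logarithmic differential $\omega_m$. The next lemma provides a replacement in general. We measure $1$-forms with an invariant hermitian metric on $G(\IC)$.

\begin{lemma} \label{lem:toric}
Let $p \in X(\IC)$. There are a euclidean neighborhood $U \subseteq G(\IC)$ of $p$ and functions $f_m \in \IQbar(G)$, $m \in \IZ^t$, without zeros or poles in $U$, such that
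\begin{enumerate}
\item[(a)] $f_m|_X$ has size at most $|m|+1$,
\item[(b)] $\hgt(f_m(x)) \leq \hhat_m(x)+\hhat_N(\pi x)+c(m)$ for some constant $c(m)$ and all algebraic points $x$ of a dense Zariski open subset of $X$,
\item[(c)] $d\log f_m-\omega_m$ is bounded on $U$, uniformly in $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, $\max_j \Vert \theta_j \Vert_\infty \geq 2\kappa$ on $A(\IC)$ for some $\kappa>0$. By uniform continuity, $p$ has a neighborhood $U$ with the following property: for every $a \in A(\IC)$, there is an index $j(a)$ such that
\begin{equation} \label{eq:kappa}
\Vert \theta_{j(a)}(\pi x+a) \Vert_\infty \geq \kappa \quad \text{for all } x \in U.
\end{equation}
Let $m \in \IZ^t$, and write $\tau_a$ for the translation by $a$. Since $N$ is ample and $Q_m$ is algebraically trivial, there are a point $a \in A(\IQbar)$ and an isomorphism $\tau_a^\ast N \cong Q_m^{-1} \otimes N$ \cite[\S 8, Theorem 1]{Mumford}. Let $\sigma$ be the section of $Q_m^{-1} \otimes N$ corresponding to $\tau_a^\ast \theta_{j(a)}$, and let $\theta=\theta_{j(0)}$. We define
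\begin{equation*}
f_m(x)=\frac{x^m \otimes \sigma(\pi x)}{\theta(\pi x)}.
\end{equation*}
By \eqref{eq:kappa}, this function has no zeros or poles in $U$.

\textit{(a)}: The numerator and the denominator are global sections of $(\pi^\ast N)(|m|B)$ on $\widetilde{G}$. The claim follows from our choice of $M$.

\textit{(b)}: If $\theta(\pi x) \neq 0$, then (M2) for $\sigma$ and $\theta$ gives
\begin{align*}
\log \max\{|f_m(x)|_v,1\} &= \log \max\{ \Vert x^m \Vert_v \Vert \sigma(\pi x) \Vert_v, \Vert \theta(\pi x) \Vert_v \}-\log \Vert \theta(\pi x) \Vert_v \\
&\leq |\lambda_{m,v}(x)|+c_v-\log \Vert \theta(\pi x) \Vert_v.
\end{align*}
Sum over $v$ and use (M3).

\textit{(c)}: By (M4), the isomorphism $\tau_a^\ast N \cong Q_m^{-1} \otimes N$ respects the metrics at $\infty$ up to a constant factor. On $U$, we thus have
\begin{equation*}
\log |f_m(x)|=\lambda_{m,\infty}(x)+\log \Vert \theta_{j(a)}(\pi x+a) \Vert_\infty-\log \Vert \theta(\pi x) \Vert_\infty+\text{const}.
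\end{equation*}
Apply $2\partial$, noting that $2\partial \log |f_m|=d\log f_m$. Each of the finitely many forms $\partial \log \Vert \theta_j \Vert_\infty$ is bounded on the compact set where $\Vert \theta_j \Vert_\infty \geq \kappa$. So the claim follows from \eqref{eq:kappa}.
\end{proof}

\section{Invariant Forms and Ax's Argument}
\label{sec:ax}

The hypothesis on anomalous subvarieties enters only through the following lemma.

\begin{lemma} \label{lem:ax}
Let $X \subseteq G$ be an irreducible subvariety with an algebraic point outside $X^{(s)}$, and let $F=\IC(X)$. Let $W$ be a complex vector space of invariant $1$-forms on $G_\IC$ with $\dim W \geq s$. Then the restrictions of these forms to $X$ span $\Omega_{F/\IC}$ over $F$.
\end{lemma}

\begin{proof}
Otherwise there is a non-zero $\IC$-derivation $D$ of $F$ whose contraction $\iota_D$ kills $W$. The subfield $K=\ker D$ is algebraically closed in $F$ and different from $F$. Hence $F/K$ has transcendence degree $\delta \geq 1$. Let $W_0$ be the kernel and $W_1$ the image of the $K$-linear map $W \otimes_\IC K \rightarrow \Omega_{F/K}$.

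Invariant forms on a commutative group are closed. So the Lie derivative $\mathcal{L}_D=d\iota_D+\iota_D d$ on $\Omega_{F/K}$ kills $W_1$. We claim that a $K$-basis $(\beta_i)$ of $W_1$ is linearly independent over $F$. If not, take a shortest relation $\sum c_i \beta_i=0$ and scale it so that one coefficient is $1$. Applying $\mathcal{L}_D$ gives the shorter relation $\sum D(c_i)\beta_i=0$. Then all $c_i$ lie in $K$, which is absurd. Since $W_1$ lies in the hyperplane $\ker(\iota_D)$ of the $\delta$-dimensional $F$-vector space $\Omega_{F/K}$, the claim shows that $\dim_K W_1<\delta$. Thus $\dim_K W_0>s-\delta$.

Let $Z \subseteq X_K$ be the closure of the tautological point $\xi \in X(F)=X_K(F)$. Its function field is $F$. It is therefore geometrically irreducible, and the invariant forms in $W_0$ vanish on its smooth locus. Over $\overline{K}$, the set $Z-Z$ generates a connected algebraic subgroup $H$. For large $k$, this subgroup is the image of
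\begin{equation*}
Z^{2k} \longrightarrow G_{\overline{K}}, \qquad (z_1,\dots,z_{2k}) \longmapsto z_1-z_2+\dots+z_{2k-1}-z_{2k}.
\end{equation*}
An invariant form $\omega$ pulls back to $\sum_i \pm \pr_i^\ast \omega$ under this map. By generic smoothness, the forms in $W_0$ vanish on $H$. Consequently $\codim_G(H)>s-\delta$.

Being a semiabelian variety, $H$ is the Zariski closure of its torsion points. These lie in $G(\IQbar)$, so $H$ is defined over $\IQbar$. The quotient map $G \rightarrow G/H$ is constant on $Z$, so it sends $\xi$ to a $K$-rational point. The image of $X$ in $G/H$ hence has dimension at most $\mathrm{trdeg}(K/\IC)=\dim(X)-\delta$. It follows that every irreducible component of every non-empty fiber of $X \rightarrow G/H$ has dimension at least $\delta>\max\{0,s-\codim_G(H)\}$. Thus every algebraic point of $X$ lies in $X^{(s)}$, contrary to our assumption.
\end{proof}

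\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Reductions}
We prove the theorem in the following form.

\begin{proposition} \label{prop:main}
Let $X \subseteq G$ be a subvariety and $s$ an integer. There is a constant $c>0$ such that $h(x) \leq c \, h(z)$ for all $x \in (X \setminus X^{(s)})(\IQbar)$ and $z \in G(\IQbar)$ with $x-z \in G^{[s]}$.
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
Let $x=y+z \in (X \setminus X^{(s)})(\IQbar)$ with $y \in G^{[s]}(\IQbar)$ and $h_L(z) \leq \varepsilon h(y)$. By \eqref{eq:compare} and the proposition, $h(y) \leq c' h(z)$ for a constant $c'>0$ that does not depend on $\varepsilon$. For $\varepsilon<1/c'$, we get $h_L(z)<h(z)=\max\{1,h_L(z)\}$. Hence $h(z)=1$ and $h(x) \leq c$.
\end{proof}

Suppose from now on that Proposition \ref{prop:main} is false. Then there are points $x_n \in (X \setminus X^{(s)})(\IQbar)$ and $z_n \in G(\IQbar)$, and algebraic subgroups $H_n$ of codimension at least $s$, such that
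\begin{equation} \label{eq:sequence}
x_n-z_n \in H_n \quad \text{and} \quad h(z_n)/h(x_n) \longrightarrow 0.
\end{equation}
In particular, $h(x_n) \rightarrow \infty$. Choose a minimal subvariety $Y \subseteq X$ that contains $x_n$ for infinitely many $n$. It is irreducible of positive dimension, and the terms lying in $Y$ form a generic sequence there. As $Y^{(s)} \subseteq X^{(s)}$, we may replace $X$ by $Y$. So we can assume that $X$ is irreducible of dimension $r \geq 1$ and that $(x_n)$ is generic. Sizes and growth rates refer to this variety and this sequence.

\subsection{Approximating subgroups}
Orthogonal projections form a compact set, on which the rank is locally constant. After passing to a subsequence, we may therefore assume that $\rho_{H_n}$ and $\phi_{H_n}$ converge to orthogonal projections $\rho$ and $\phi \in \End(A)_\IR$. By \eqref{eq:ranks}, we have $\rk(\rho)+\rk(\phi) \geq s$.

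Since $\phi$ acts on $\Lie A(\IC)$, it acts on the invariant forms of $A_\IC$. Let $W$ be the complex span of the forms $\omega_w$ with $w \in \rho(\IR^t)$ and of the forms $\pi^\ast \phi^\ast \alpha$ with $\alpha$ an invariant $1$-form on $A_\IC$. The latter span a space of dimension $\rk(\phi)$ and vanish on $T$. The restrictions of the former to $T$ span a space of dimension $\rk(\rho)$. Hence $\dim W \geq s$.

By Lemma \ref{lem:ax}, some $r$ of these generators form a basis of $\Omega_{\IC(X)/\IC}$. This gives a decomposition $r=r_1+r_2$, vectors $w_1,\dots,w_{r_1} \in \rho(\IR^t)$, and an invariant $r_2$-form $\alpha$ on $A_\IC$ such that
\begin{equation*}
\gamma=(\omega_{w_1} \wedge \dots \wedge \omega_{w_{r_1}} \wedge \pi^\ast \phi^\ast \alpha)|_X
\end{equation*}
is non-zero at some smooth point $p \in X(\IC)$. Take $U$ and the functions $f_m$ from Lemma \ref{lem:toric} for this point. Fix a closed coordinate ball $S \subset U$ around $p$ in the smooth locus of $X(\IC)$.

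Now let $q$ be a positive integer. \textit{From here on, implied constants may depend on all the data chosen so far, but not on $q$.} Since $\IZ^t \subset \IR^t$ and $\End(A) \subset \End(A)_\IR$ are lattices, we can choose $m_1,\dots,m_{r_1} \in \IZ^t$ and $\psi \in \End(A)$ with
\begin{equation} \label{eq:approx}
|m_i-q^2 w_i| \ll 1 \quad \text{and} \quad |\psi-q\phi| \ll 1.
\end{equation}

Cover $A(\IC)$ by the compact sets $A_j$, $0 \leq j \leq l$, on which $\Vert \theta_j \Vert_\infty=\max_k \Vert \theta_k \Vert_\infty$. For each tuple $I=(j;j_1,\dots,j_{r_2})$ of indices in $\{0,\dots,l\}$, put
\begin{equation*}
g_I=(\theta_{j_1}/\theta_j,\dots,\theta_{j_{r_2}}/\theta_j) \quad \text{and} \quad S_I=\{x \in S \mid \psi\pi x \in A_j\}.
\end{equation*}
We only consider those $I$ for which $S_I$ is non-empty. For these, we obtain a rational map
\begin{equation*}
\Phi_I=(f_{m_1},\dots,f_{m_{r_1}}, \, g_I \circ \psi \circ \pi) \colon X \dashrightarrow \IA^r
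\end{equation*}
that is defined over $\IQbar$ and regular at every point of $S_I$.

\subsection{Height bounds}

\begin{lemma} \label{lem:small}
Every coordinate of $\Phi_I$ has size $\ll q^2$ and growth rate $\ll 1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:toric} (a), the size of $f_{m_i}$ is at most $|m_i|+1 \ll q^2$. Lemma \ref{lem:toric} (b), Lemma \ref{lem:heights}, \eqref{eq:compare}, and \eqref{eq:sequence} give
\begin{equation*}
\eta(f_{m_i}) \ll \lim_{n \rightarrow \infty} |m_i-\rho_{H_n} m_i|+1=|m_i-\rho m_i|+1.
\end{equation*}
This is $\ll 1$ by \eqref{eq:approx}, because $\rho w_i=w_i$.

Any other coordinate $f=(\theta_k/\theta_j) \circ \psi \circ \pi$ is a quotient of two sections of $\pi^\ast\psi^\ast N$. Let $d=\lfloor |\psi|^2 \rfloor+1 \ll q^2$. The square of an ample line bundle on $A$ is globally generated \cite[\S 17]{Mumford}. By \eqref{eq:ample}, the same is then true of
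\begin{equation*}
N^{\otimes 2d} \otimes \psi^\ast N^{-1}=(N^{\otimes d} \otimes \psi^\ast N^{-1})^{\otimes 2} \otimes \psi^\ast N,
\end{equation*}
and hence of $M^{\otimes 2d} \otimes \pi^\ast \psi^\ast N^{-1}$. So $f$ has size at most $2d$. Finally, we have $\hgt(f(x_n)) \leq \hhat_N(\psi\pi x_n)+O(1)$. Lemma \ref{lem:heights} and \eqref{eq:sequence} yield $\eta(f) \ll |\psi-\psi\phi|^2$. This is $\ll 1$ by \eqref{eq:approx}, because $\phi^2=\phi$.
\end{proof}

In Lemma \ref{lem:degree} below, we show that for each large $q$ some $\Phi_I$ has degree $\gg q^{2r}$. Granting this, we can finish the proof. Fix $u \in \IQbar(X)$ with $\eta(u)>0$. The function $u^{q^2}$ has size $\ll q^2$, as do the coordinates of $\Phi_I$. Lemma \ref{lem:count} therefore applies to these functions with an integer $J$ that does not depend on $q$. Together with Lemma \ref{lem:small}, it gives
\begin{equation*}
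q^2 \eta(u)=\eta(u^{q^2}) \ll 1,
\end{equation*}
which is false for large $q$. This contradiction proves Proposition \ref{prop:main}.

\subsection{A bound on degrees}

\begin{lemma} \label{lem:degree}
For all sufficiently large $q$, we have $\max_I \deg(\Phi_I) \gg q^{2r}$.
\end{lemma}

\begin{proof}
For a holomorphic $r$-form $\beta$ on an $r$-dimensional complex manifold, write $|\beta|^2$ for the non-negative measure $i^{r^2} \beta \wedge \overline{\beta}$. On $S$, consider
\begin{equation*}
\gamma_q=d\log f_{m_1} \wedge \dots \wedge d\log f_{m_{r_1}} \wedge \pi^\ast \psi^\ast \alpha.
\end{equation*}
By Lemma \ref{lem:toric} (c) and \eqref{eq:approx}, we have $q^{-2} d\log f_{m_i} \rightarrow \omega_{w_i}$ uniformly on $S$ as $q \rightarrow \infty$. Also $q^{-1}\psi \rightarrow \phi$. Hence $q^{-2r_1-r_2}\gamma_q \rightarrow \gamma$ uniformly on $S$. As $\gamma$ does not vanish at $p$, we get for large $q$ that
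\begin{equation} \label{eq:lower}
\int_S |\gamma_q|^2 \gg q^{4r_1+2r_2}.
\end{equation}

We now bound the same integral from above. In the coordinates $\zeta_1,\dots,\zeta_r$ of $\IA^r$, let
\begin{equation*}
\beta=\frac{d\zeta_1}{\zeta_1} \wedge \dots \wedge \frac{d\zeta_{r_1}}{\zeta_{r_1}} \wedge d\zeta_{r_1+1} \wedge \dots \wedge d\zeta_r.
\end{equation*}
The functions $\theta_k/\theta_j$ embed $\{\theta_j \neq 0\} \subseteq A$ as a closed subvariety of affine space. On this open set, $\alpha$ is thus a linear combination of the forms $d(\theta_{j_1}/\theta_j) \wedge \dots \wedge d(\theta_{j_{r_2}}/\theta_j)$ with regular coefficients. These coefficients do not depend on $q$ and are bounded on $A_j$. So at each $x \in S$, the form $\gamma_q$ is a linear combination of the forms $\Phi_I^\ast \beta$ with $x \in S_I$, and its coefficients are $O(1)$. Moreover, almost every point of $\IC^r$ has at most $\deg(\Phi_I)$ preimages in $S_I$. A change of variables therefore gives
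\begin{equation} \label{eq:upper}
\int_S |\gamma_q|^2 \ll \sum_I \int_{S_I} |\Phi_I^\ast \beta|^2 \leq \sum_I \deg(\Phi_I) \int_{\Phi_I(S_I)} |\beta|^2.
\end{equation}

Since $d\log f_{m_i}=O(q^2)$ on the ball $S$, the values of $\log|f_{m_i}|$ on $S$ lie in an interval of length $O(q^2)$. So $f_{m_i}(S)$ lies in an annulus of area $O(q^2)$ with respect to $|d\zeta/\zeta|^2$. The last $r_2$ coordinates of $\Phi_I$ map $S_I$ into the closed unit disc. Hence $\int_{\Phi_I(S_I)} |\beta|^2 \ll q^{2r_1}$. There are at most $(l+1)^{r_2+1}$ tuples $I$, so \eqref{eq:lower} and \eqref{eq:upper} yield
\begin{equation*}
\max_I \deg(\Phi_I) \gg q^{4r_1+2r_2-2r_1}=q^{2r}. \qedhere
\end{equation*}
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
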